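\documentclass[showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Stability and Negative Pressure of Heavy-Flavored Meson Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how negative the pressure of stable or metastable meson matter can be in $(\sigma,\omega)$ mean field theory. For any temperature, chemical potentials and number of species, with or without Bose condensates, the ratio $w$ of pressure to energy density is bounded by a single parameter of the scalar sector. For the usual coupling this parameter is $\theta=UU''/U'^2$, where $U$ is the $\sigma$ potential. The pressure is positive if $\theta\le1/2$, and otherwise $w\ge-(2\theta-1)^2/[(2\theta-1)^2+16\theta]$. The bound is optimal for every $\theta>1/2$, so the exact threshold for dark-energy-like behavior is $\theta=3/2+\sqrt2$. We also solve analytically the model of $D$- and $B$-meson matter in which such behavior was reported. We obtain the critical coupling for negative pressure and show that every solution with negative pressure is unstable. Finally, we give modified interactions for which the exotic phase is locally stable.
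\end{abstract}
\maketitle

\section{Introduction}

The discovery of the $X(3872)$ \cite{Belle}, followed by other states close to two-meson thresholds, turned the forces between heavy-flavored mesons into a subject of their own. These forces are often described by the exchange of light mesons \cite{Ding}. It is then natural to ask what kind of bulk matter they produce, in analogy with the Walecka description of nuclear matter \cite{Walecka}.

Freire and Rodrigues da Silva \cite{Freire} studied $D\bar D$ matter in this way. They found numerically a decreasing effective mass, and a temperature above which the gap equation has no solution. Abreu, Nery and Rodrigues da Silva \cite{ANR} extended the analysis to stronger couplings and to $B$ mesons. Their main finding is that $B$-meson matter has negative pressure above $T\approx1.14$ GeV, with the ratio $w=p/\eps$ reaching the dark energy range $-1<w<-1/3$. For $D$ mesons the effect appeared with a scalar coupling of 9 GeV, but not with the vacuum value of 2.85 GeV.

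Related bosonic systems have since been examined with attention to stability. Mishustin et al.~\cite{Mishustin} and Stashko et al.~\cite{Stashko} separated the stable, metastable and unstable branches of Skyrme-like models at zero chemical potential. In particular, Ref.~\cite{Mishustin} noted that the gas branch bends back before the effective mass vanishes. At finite charge density, Karpenko et al.~\cite{Karpenko} recently found negative pressure accompanied by a negative bulk modulus, and showed that a repulsion quadratic in the charge density can remove both. These works treat particular interactions, largely by numerical means.

In cosmology it is known that nonrelativistic particles whose mass is set by an adiabatic scalar field have an imaginary speed of sound \cite{AZK,KR}. Bean, Flanagan and Trodden \cite{BFT} showed this for pressureless matter with general potential and coupling. A similar link between negative pressure and instability holds for scalar condensates of small amplitude \cite{Hertzberg}. However, thermal motion can restore stability \cite{AZK,TT}, and so can vector repulsion. Both are present in meson matter. Moreover, negative pressure does not by itself imply local instability, as a liquid under tension shows.

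In this work we answer the quantitative question left open by these results: what is the lowest $w$ of a locally stable state when thermal motion, condensation and vector repulsion are all allowed? The answer is Eq.~(\ref{main}), which we show to be optimal. To our knowledge, neither this bound nor the inequality (\ref{master}) behind it has been given before. The instability of pressureless matter is a limiting case of that inequality. All our statements concern homogeneous matter in the mean field approximation.

The paper is arranged as follows. Sec.~II sets up the model and derives the stability inequality. Sec.~III obtains the bounds on the pressure. In Sec.~IV the $D$- and $B$-meson systems of Ref.~\cite{ANR} are solved for all couplings, and Sec.~V treats other scalar interactions. Sec.~VI contains our conclusions.

\section{The Formalism}

We consider a finite number of heavy meson fields $D_j$, with Lagrangian density
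\be
{\cal L}=\sum_j\Big[\,|(\partial_\mu+ig_{\omega j}\omega_\mu)D_j|^2-M_j^2(\sigma)|D_j|^2\Big]
+\frac12(\partial_\mu\sigma)^2-U(\sigma)-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12m_\omega^2\omega_\mu\omega^\mu .
\label{lag}
\ee
The functions $M_j^2$ and $U$ are smooth and otherwise arbitrary, with $U=0$ in the vacuum. We call
\be
M_j^2=m_j^2-g_j\sigma\quad(g_j>0),\qquad U=\frac12m_\sigma^2\sigma^2
\label{minimal}
\ee
the minimal model. With one complex field it gives the thermodynamic potential of Ref.~\cite{ANR}. (The term $\omega^2|D|^2$ contained in Eq.~(\ref{lag}) is needed for this agreement when the mean $\omega$ field is nonzero.)

Let the index $a$ run over all particle and antiparticle states. A homogeneous configuration is specified by the mean field $\sigma$, isotropic occupation numbers $f_a(k)$ and condensate densities $c_a\ge0$. The quasiparticle energies are $E_a=\sqrt{k^2+M_a^2(\sigma)}$. We take $M_a>0$, and return to the endpoint $M=0$ in Sec.~IV. For any one-particle quantity $X_a(k)$ we write
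\be
\av{X}=\sum_a\left[\int_k f_a(k)X_a(k)+c_aX_a(0)\right],\qquad \int_k\equiv\int\frac{d^3k}{(2\pi)^3}.
\ee
The energy density and pressure of the quasiparticles are
\be
\eps_0=\av{E},\qquad p_0=\av{\frac{k^2}{3E}} .
\ee
The field $\omega^0$ is fixed by its constraint equation, $m_\omega^2\omega^0=\av{q}$, where $q_a=\pm g_{\omega j}$. It contributes the energy density
\be
W=\frac{\av{q}^2}{2m_\omega^2}\ge0 .
\ee
The thermodynamic potential per unit volume is therefore
\be
\Omega=\av{E-\mu}-T\sum_a\int_k s(f_a)+W+U(\sigma),\qquad s(f)=(1+f)\ln(1+f)-f\ln f .
\label{Omega}
\ee
The zero-point energy depends only on $\sigma$, so it can be included in $U$ if desired.

Stationarity with respect to $f_a$ and $c_a$ gives Bose distributions with effective chemical potentials $\nu_a=\mu_a-q_a\omega^0\le M_a$, and $c_a(M_a-\nu_a)=0$. Stationarity with respect to $\sigma$ gives the gap equation
\be
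U'+\av{E'}=0 ,
\label{gap}
\ee
where a prime denotes $\partial/\partial\sigma$. An integration by parts shows that $p_0=T\sum_a\int_k\ln(1+f_a)$. The total pressure $p=-\Omega$ and energy density are then
\be
p=p_0+W-U,\qquad \eps=\eps_0+W+U .
\label{peps}
\ee

Negative pressure requires $U>0$, which we assume from now on. We also assume $U'\ne0$, so that the field is held in place by the matter and is not sitting in a false vacuum. For $M_j^2=m_j^2-g_j\sigma$ this follows from Eq.~(\ref{gap}) whenever matter is present. We define
\be
\theta=\frac{U\kappa}{U'^2},\qquad \kappa=U''+\av{\frac{(M^2)''}{2E}} .
\label{theta}
\ee
If the $M_j^2$ are linear in $\sigma$, then $\theta=UU''/U'^2$ depends on the potential alone. This combination is familiar, in a different role, from tracker quintessence \cite{SWZ}. In the minimal model $\theta=1/2$.

We call a stationary state \emph{locally stable} if the second variation of $\Omega$ is nonnegative. This includes equilibrium states, metastable states and spinodal points. To test it we use a scaling variation, in the spirit of Derrick's argument \cite{Derrick}:
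\be
f_a\to(1+t)f_a,\qquad c_a\to(1+t)c_a,\qquad \sigma\to\sigma+\eta t ,
\label{path}
\ee
with $\eta$ an arbitrary real number. The test also applies when all total particle numbers are fixed, because one may take $+t$ in half of the volume and $-t$ in the other half.

Along this path $W\to(1+t)^2W$, and $d^2s/df^2=-1/[f(1+f)]$. Hence
\be
\left.\frac{d^2\Omega}{dt^2}\right|_{t=0}=T\sum_a\int_k\frac{f_a}{1+f_a}+2W+2\eta\av{E'}+\eta^2\left(U''+\av{E''}\right).
\label{second}
\ee
The first term is at most $p_0$, since $f/(1+f)\le\ln(1+f)$. In particular it is finite in a condensed phase. For the last term we use
\be
E''=\frac{(M^2)''}{2E}-\frac{E'^2}{E},\qquad \av{\frac{E'^2}{E}}\ge\frac{\av{E'}^2}{\av{E}}=\frac{U'^2}{\eps_0},
\ee
where the second relation follows from the Cauchy--Schwarz inequality and Eq.~(\ref{gap}). Setting $Y=\eta U'$, we find that local stability requires
\be
p_0+2W-2Y+\left(\frac{\theta}{U}-\frac1{\eps_0}\right)Y^2\ge0\qquad\mbox{for all real }Y .
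\label{quad}
\ee
Small positive $Y$ shows that $p_0+2W>0$. Thus no stable state exists when $p_0=W=0$, in agreement with Refs.~\cite{AZK,KR,BFT}. Taking $Y=p_0+2W$ in Eq.~(\ref{quad}), we obtain
\be
\frac{\theta}{U}\ \ge\ \frac1{p_0+2W}+\frac1{\eps_0}.
\label{master}
\ee
This inequality holds in every locally stable state, for all $T\ge0$ and all chemical potentials.

Further exchanged mesons do not change the argument. With several vector mean fields, $W$ is a sum of squares and still scales as $(1+t)^2$. With several scalar fields, one varies them along the ray from the vacuum through the state, and primes denote derivatives along that ray. A quadratic potential with linear couplings then gives $\theta=1/2$ again.

\section{Pressure of Stable Meson Matter}

\subsection{The lower bound}

Dropping the last term of Eq.~(\ref{master}) gives $U<\theta(p_0+2W)$, so that
\be
p>(1-\theta)\,p_0+(1-2\theta)\,W .
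\ee
Two consequences are
\be
p>\frac12\,p_0\ge0\quad\mbox{if }\ \theta\le\frac12,\qquad\qquad
p>0\quad\mbox{if }\ W=0\ \mbox{ and }\ \theta\le1 .
\label{positive}
\ee
In the minimal model, therefore, the interactions cannot cancel even half of the kinetic pressure without making the matter unstable.

Now let $\theta>1/2$ and put
\be
r=\frac{2\theta-1}{2\theta+1}\in(0,1),\qquad\mbox{that is,}\qquad \theta=\frac{1+r}{2(1-r)} .
\ee
The Cauchy--Schwarz inequality gives
\be
\left(p_0+2W+r^2\eps_0\right)\left(\frac1{p_0+2W}+\frac1{\eps_0}\right)\ge(1+r)^2 .
\ee
Together with Eq.~(\ref{master}), this yields
\be
p_0+2W+r^2\eps_0\ge\frac{(1+r)^2}{\theta}\,U=2(1-r^2)\,U .
\ee
From Eq.~(\ref{peps}) we then have
\be
(2-r^2)\,p+r^2\eps=(1-r^2)\,p_0+\left[p_0+2W+r^2\eps_0-2(1-r^2)U\right]\ge0 .
\ee
Since $\eps>0$, it follows that $w\ge-r^2/(2-r^2)$. In terms of $\theta$, every locally stable state with $\theta>1/2$ obeys
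\be
\boxed{\;w\ \ge\ w_{\min}(\theta)=-\frac{(2\theta-1)^2}{(2\theta-1)^2+16\,\theta}\;}
\label{main}
\ee
The function $w_{\min}$ decreases from $0$ at $\theta=1/2$ to $-1$ as $\theta\to\infty$. It equals $-1/17$ at $\theta=1$. It equals $-1/3$ at $r^2=1/2$, so a locally stable state can have $w<-1/3$ only if
\be
\theta>\frac32+\sqrt2\approx2.91 .
\label{threshold}
\ee

\subsection{States that approach the bound}

Eq.~(\ref{main}) cannot be improved for any value of $\theta$. To see this, take any potential $U$ and any point $\sigma_0>0$ at which $U>0$, $U'>0$ and $\theta=UU''/U'^2>1/2$. Consider one complex field with $M^2=m^2-g\sigma$, at $T=0$, with a condensate of density $n$. Then $p_0=0$, $\eps_0=Mn$ and $W=Cn^2/2$, where $C=g_\omega^2/m_\omega^2$.

Fix $g>0$ and $\delta>0$. With $U$ and its derivatives evaluated at $\sigma_0$, set
\be
\eps_0=\frac{4U}{2\theta-1},\qquad W=\frac{2U(1+\delta)}{2\theta+1}.
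\label{extremal}
\ee
These values are realized by choosing, in this order,
\be
M^2=\frac{g\,\eps_0}{2U'},\qquad m^2=M^2+g\sigma_0,\qquad n=\frac{\eps_0}{M},\qquad C=\frac{2W}{n^2},\qquad \mu=M+Cn .
\label{choice}
\ee

Because $E\ge M$, any configuration with net density $n$ satisfies
\be
\Omega\ge F(n,\sigma)\equiv[M(\sigma)-\mu]\,n+\frac12Cn^2+U(\sigma),
\ee
with equality for the pure condensate. Eq.~(\ref{choice}) makes $F$ stationary. Its second derivatives are $F_{nn}=C$, $F_{n\sigma}=-U'/n$ and $F_{\sigma\sigma}=U''-U'^2/\eps_0$. Using $\theta/U-1/\eps_0=(2\theta+1)/(4U)$, we find
\be
F_{nn}F_{\sigma\sigma}-F_{n\sigma}^2=\frac{U'^2}{n^2}\left[2W\left(\frac\theta U-\frac1{\eps_0}\right)-1\right]=\frac{U'^2}{n^2}\,\delta>0 .
\ee
The state is thus a local minimum of the full functional $\Omega$. As $\delta\to0$,
\be
w=\frac{W-U}{\eps_0+W+U}\ \longrightarrow\ -\frac{(2\theta-1)^2}{4(2\theta+1)+(2\theta+3)(2\theta-1)}=w_{\min}(\theta).
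\ee
Hence $w_{\min}(\theta)$ is the exact infimum over the locally stable states of the models (\ref{lag}). It follows that $1/2$ and $3/2+\sqrt2$ are the exact thresholds for negative pressure and for dark-energy-like behavior.

\subsection{Adiabatic compression}

The variation (\ref{path}) involves heat exchange. One might hope that a state which fails this test survives when heat exchange is slow, or when fermions such as nucleons are added. We therefore give a second argument, valid for any statistics and any isotropic $f_a$, thermal or not. It assumes only Eqs.~(\ref{gap}) and (\ref{peps}).

Compress the matter by $f_a(k)\to f_a(k/\ell)$ and $c_a\to\ell^3c_a$, with $\ell^3=1+t$, and let $\sigma\to\sigma+\eta t$. All number densities and the entropy density scale as $1+t$. The energy density becomes
\be
\eps(t)=(1+t)\av{E(\ell k,\sigma+\eta t)}+(1+t)^2W+U(\sigma+\eta t).
\ee
Let dots denote $t$-derivatives at $t=0$. Mechanical stability requires $\ddot\eps\ge0$. Otherwise the energy is lowered, at fixed volume, entropy and particle numbers, by splitting into regions with $\pm t$. We have
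\be
\dot E=\frac{k^2}{3E}+\eta E',\qquad \ddot E=-\frac{k^2}{9E}+\eta^2\frac{(M^2)''}{2E}-\frac{\dot E^2}{E},\qquad \langle\dot E\rangle=p_0-Y,
\ee
and so
\be
\ddot\eps=\frac53p_0+2W-2Y+\frac\theta UY^2-\langle\dot E^2/E\rangle .
\ee
Large $Y$ shows that $\theta>0$. For any real $b$, the inequality $\langle(\dot E+bE)^2/E\rangle\ge0$ gives $-\langle\dot E^2/E\rangle\le2b(p_0-Y)+b^2\eps_0$. Choosing $Y=(1+b)U/\theta$, we obtain
\be
\frac{(1+b)^2}{\theta}\,U\le\left(\frac53+2b\right)p_0+2W+b^2\eps_0 .
\label{adiabatic}
\ee

For $b=0$ and $\theta\le1/2$, this gives $U\le5p_0/6+W$. Next take $b=(\sqrt5-1)/3$, for which $5/3+2b+3b^2=3$ and $b^2<1/2$. If $\theta\le(1+b)^2$, Eq.~(\ref{adiabatic}) and $\eps_0\ge3p_0$ give $U\le3p_0+2W+(\eps_0-3p_0)/2$, which is the statement $\eps+3p\ge0$. Mechanical stability alone therefore implies
\be
p\ge\frac16\,p_0\quad\mbox{if }\ \theta\le\frac12,\qquad\qquad
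w\ge-\frac13\quad\mbox{if }\ \theta\le1+\frac{4\sqrt5}{9}\approx1.99 .
\label{mechanical}
\ee
We do not claim that the constants in Eq.~(\ref{mechanical}) are optimal.

\section{Effective Mass and Pressure of $D$- and $B$-mesons}

We now take the setting of Ref.~\cite{ANR}: the minimal model at $\mu=0$, where $W=0$, without the zero-point term. There are $d$ degenerate states of mass $m$. The formulas of Ref.~\cite{ANR} correspond to $d=2$, while a full isospin doublet has $d=4$.

Let $G=g^2/m_\sigma^2$, $z=M/T$ and $y=z^2$. We write $p_0=T^4A(y)$, and define $R=-dA/dy$ and $\chi=-dR/dy$. The standard Bessel series are
\be
A=\frac{d\,z^2}{2\pi^2}\sum_{l\ge1}\frac{K_2(lz)}{l^2},\qquad
R=\frac{d\,z}{4\pi^2}\sum_{l\ge1}\frac{K_1(lz)}{l},\qquad
\chi=\frac{d}{8\pi^2}\sum_{l\ge1}K_0(lz).
\label{series}
\ee
Here $A(0)=d\pi^2/90$ and $R(0)=d/24$, while $\chi$ decreases strictly from $\infty$ to $0$.

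We need two elementary inequalities,
\be
R^2\le A\chi,\qquad K_1(x)<\left(1+\frac1{2x}\right)K_0(x).
\label{bessel}
\ee
For the first, write $K_\nu(x)=\int_0^\infty e^{-x\cosh v}\cosh(\nu v)\,dv$. The Cauchy--Schwarz inequality and $\cosh^2v\le\cosh2v$ give $K_1^2\le K_0K_2$. Applying Cauchy--Schwarz again to the sums in Eq.~(\ref{series}) gives the result. The second follows from $dK_0/dx=-K_1$, because
\[
\sqrt x\,e^xK_0(x)=\int_0^\infty \frac{e^{-v}\,dv}{\sqrt{v(2+v/x)}}
\]
has a positive derivative.

\subsection{The two branches}

Minimizing Eq.~(\ref{Omega}) over the occupation numbers at fixed $\sigma$ leaves
\be
\Phi(M^2)=\frac{(m^2-M^2)^2}{2G}-T^4A(y),\qquad \frac{\partial^2\Phi}{\partial(M^2)^2}=\frac1G-\chi(y).
\label{Phi}
\ee
The gap equation is $m^2-M^2=GT^2R(y)$. All its solutions are given parametrically by
\be
T=\frac{m}{\sqrt{y+GR(y)}},\qquad M^2=\frac{m^2}{1+GR(y)/y},\qquad p=T^4\left[A(y)-\frac G2R^2(y)\right].
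\label{param}
\ee
The mass $M$ increases with $y$. The function $y+GR$ has derivative $1-G\chi$, so it has a single minimum, at the point $y_*=z_*^2$ defined by
\be
\sum_{l\ge1}K_0(lz_*)=\frac{8\pi^2}{d\,G}.
\ee
This determines the limiting temperature $T_*=T(y_*)$ seen numerically in Refs.~\cite{Freire,ANR}.

There are thus exactly two branches at every coupling. On the upper branch, $y>y_*$, the temperature runs from $0$ to $T_*$ and the mass decreases with $T$. By Eq.~(\ref{Phi}) these solutions are local minima. On the lower branch, $0<y<y_*$, the temperature runs from
\be
T_D=\sqrt{\frac{24}{d}}\,\frac{m\,m_\sigma}{g}
\ee
to $T_*$. These solutions are local maxima of $\Phi$.

The mass shift on the upper branch is bounded independently of the coupling. There $G<1/\chi$, and Eq.~(\ref{bessel}) gives $K_1(lz)/l<[1+1/(2z)]K_0(lz)$ for all $l\ge1$. Hence $m^2-M^2<T^2R/\chi<2MT+T^2$, that is,
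\be
0<m-M<T .
\label{shift}
\ee
The $D\bar D$ or $B\bar B$ binding energy, defined in Ref.~\cite{ANR} as $2(m-M)$, is therefore below $2T$ in every locally stable state at $\mu=0$.

As $G\to\infty$ we have $z_*\to\infty$. The terms with $l=1$ then dominate, so $R/\chi\sim2z_*$ and $R^2/(A\chi)\to1$. At the end of the upper branch this gives $(m-M)/T\to1$ and $p/p_0\to1/2$. Both Eq.~(\ref{shift}) and the factor $1/2$ in Eq.~(\ref{positive}) are thus optimal.

\subsection{Solutions with negative pressure}

The sign of the pressure is decided by $u(y)=U/p_0=GR^2/(2A)$. By Eq.~(\ref{bessel}),
\be
\frac{d\ln u}{dy}=\frac{R^2-2A\chi}{AR}<0,\qquad u(y_*)\le\frac12,\qquad u(0)=\gamma\equiv\frac{5\,d\,g^2}{64\pi^2m_\sigma^2}.
\ee
Consequently, solutions with $p<0$ exist if and only if $\gamma>1$. They fill an interval $0<y<y_0$ with $y_0<y_*$, so they start at $T=T_D$ and lie entirely on the unstable branch.

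For these solutions $w\ge-(u-1)/(u+3)$, because $\eps_0\ge3p_0$. Equality is approached as $M\to0$. Therefore
\be
\inf w=-\frac{\gamma-1}{\gamma+3},
\ee
and the range $w<-1/3$ is reached if and only if $\gamma>3$.

For $d=2$ and $m_\sigma=0.5$ GeV, the conditions $\gamma>1$ and $\gamma>3$ read $g>3.97$ GeV and $g>6.88$ GeV. Table~\ref{tab} shows that they account for all three cases computed in Ref.~\cite{ANR}. For $d=4$ the values of $\gamma$ double. By Eq.~(\ref{mechanical}), the solutions with negative pressure remain unstable when entropy and particle numbers are conserved.

\begin{table}[h]
\caption{The closed formulas of this section, evaluated for the parameters of Ref.~\cite{ANR} ($d=2$).}
\label{tab}
\begin{tabular}{cccccc}
\hline\hline
Meson & $g$ (GeV) & $T_D$ (GeV) & $\gamma$ & Unstable branch & Stable branch\\
\hline
$D$ & 2.85 & 1.14 & 0.51 & $p>0$ & $p>p_0/2$\\
$D$ & 9 & 0.36 & 5.13 & $\inf w=-0.51$ & $p>p_0/2$\\
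$B$ & 8.04 & 1.14 & 4.09 & $\inf w=-0.44$ & $p>p_0/2$\\
\hline\hline
\end{tabular}
\end{table}

It remains to examine the endpoint $M=0$. There a static condensate of amplitude $\varphi$ may form \cite{Mishustin}, adding $M^2|\varphi|^2$ to $\Phi$. The gap equation becomes $|\varphi|^2=d\,(T_D^2-T^2)/24$. For $0<T\le T_D$ it has a solution, which is unstable because the second derivative in Eq.~(\ref{Phi}) tends to $-\infty$ as $M\to0$. For $T>T_D$ it has none, and the force on $\sigma$ points toward $M^2<0$.

This also clarifies the first-order transitions reported in Ref.~\cite{ANR} at 1.31 GeV and 0.582 GeV. Since $\Phi$ has at most one minimum with $M>0$, the competing point can only be $M=0$. Both temperatures exceed the corresponding $T_D$, so that point does not solve the field equation.

\section{Other Scalar Interactions}

The bounds of Sec.~III let us assess a modified model without solving it. In the first two examples below $M_j^2=m_j^2-g_j\sigma$, so that $\kappa=U''$ and the gap equation gives $U'>0$.

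\emph{Zero-point energy and chiral potential.} Suppose that $U(0)=U'(0)=0$, and that $U'''\le0$ between $0$ and the mean field value $\bar\sigma>0$. Eq.~(\ref{master}) requires $U''(\bar\sigma)>0$. Hence $U''>0$ and $U\ge0$ on the whole interval, and
\be
\left(U'^2-2UU''\right)'=-2UU'''\ge0 .
\ee
Integrating from $0$ gives $\theta\le1/2$.

The zero-point term was dropped in Ref.~\cite{ANR}. Renormalized so as to preserve the vacuum and the curvature $m_\sigma^2$, it is
\be
U_{vac}=\sum_a\frac1{64\pi^2}\left[M_a^4\ln\frac{M_a^2}{m_a^2}+m_a^2g_a\sigma-\frac32g_a^2\sigma^2\right],\qquad
U_{vac}'''=-\sum_a\frac{g_a^3}{32\pi^2M_a^2}<0 .
\ee
The total potential then has $U'<0$ for $\sigma<0$, so $\bar\sigma>0$ and the argument applies. Restoring this term does not produce a locally stable state with negative pressure. The same is true, for $0<\bar\sigma\le f_\pi$, of the linear sigma model potential $U=\frac12m_\sigma^2\sigma^2[1-\sigma/(2f_\pi)]^2$, which has $U'''=3m_\sigma^2(\sigma-f_\pi)/f_\pi^2$.

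\emph{Quartic self-interaction.} Let $U=\frac12m_\sigma^2\sigma^2+\frac14\lambda\sigma^4$ with $\lambda>0$, and put $\xi=\lambda\sigma^2/m_\sigma^2$. Then
\be
\theta=\frac{(2+\xi)(1+3\xi)}{4(1+\xi)^2}=\frac{25}{32}-\frac{(\xi-3)^2}{32(1+\xi)^2}.
\ee
By Eq.~(\ref{positive}), locally stable matter with equal numbers of mesons and antimesons still has positive pressure. At finite net density negative pressure becomes possible, but Eq.~(\ref{main}) limits it to
\be
w\ge w_{\min}(25/32)=-\frac{81}{3281}\approx-0.025
\ee
for all masses, couplings, temperatures and densities.

This number is optimal. Eqs.~(\ref{extremal}) and (\ref{choice}) at $\xi=3$ show that it is approached for
\be
M^2=\frac{10}{19}\,m^2,\qquad \lambda=\frac{361\,m_\sigma^2g^2}{27\,m^4},\qquad C\to\frac{19\,G}{328\,m^2}\ \mbox{ from above}.
\ee
With $m=5.279$ GeV and $g=8.04$ GeV, these give $\lambda\approx0.28$ and $C\approx0.54$ GeV$^{-2}$. The model then has a locally stable $B$-meson condensate with negative pressure at $T=0$. Its density is too high for a hadronic description to be realistic, so the example only illustrates the bound.

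\emph{Mass linear in $\sigma$.} Finally, keep $U$ quadratic and take one species with $M=m-g\sigma/(2m)$. This adds to the minimal model a contact term $\sigma^2|D|^2$, of the type used by Friedberg, Lee and Sirlin \cite{FLS}. The gap equation gives $\kappa=m_\sigma^2\,m/M$, so $\theta=m/(2M)$ and
\be
w\ge-\frac{(m-M)^2}{(m-M)^2+8mM}.
\ee
Dark-energy-like behavior now requires $M<(3-2\sqrt2)\,m\approx0.17\,m$.

At strong coupling such states exist even for $\mu=0$. Without the zero-point term, $\Phi=2m^2(m-M)^2/G-T^4A$, and
\be
\frac{\partial\Phi}{\partial M}=-\frac{4m^2(m-M)}{G}+2MT^2R,\qquad
\frac{\partial^2\Phi}{\partial M^2}=\frac{4m^2}{G}+2T^2\left(R-2z^2\chi\right).
\ee
Since $\sum_lK_0(lz)\le\int_0^\infty K_0(vz)\,dv=\pi/(2z)$, we can fix $z>0$ so small that $R>2z^2\chi$. For any $T<m/z$, the choice $G=2m^2(m-zT)/(zRT^3)$ makes $M=zT$ a strict local minimum. There $U=(m-zT)\,zRT^3$, whereas $p_0$ and $\eps_0$ are fixed multiples of $T^4$. Hence $w\to-1$ as $T/m\to0$, with $G$ growing as $(m/T)^3$. The mechanism is the thermal trapping of a scalar field known from thermal inflation \cite{LS}.

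\section{Concluding Remarks}

We have found the lowest ratio of pressure to energy density that locally stable meson matter can have in $(\sigma,\omega)$ mean field theory. The bound, Eq.~(\ref{main}), holds at all temperatures and chemical potentials and is optimal for each $\theta>1/2$. Negative pressure needs $\theta>1/2$, and dark-energy-like behavior needs $\theta>3/2+\sqrt2$.

For the model of Ref.~\cite{ANR}, the numerical observations are explained by the single parameter $\gamma$. Negative pressure appears for $\gamma>1$, and $w<-1/3$ for $\gamma>3$. These solutions are unstable, even under adiabatic compression. Locally stable states keep more than half of their kinetic pressure. This remains true at finite density, with more species, and with the zero-point energy included. The exotic phase is therefore excluded within the model itself, without any appeal to the dissociation of the mesons. A quartic $\sigma$ coupling allows a small negative pressure, $w\ge-81/3281$, while a mass linear in $\sigma$ allows $w$ arbitrarily close to $-1$ at sufficiently strong coupling.

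We have not treated fluctuations beyond mean field, inhomogeneous phases, or the Skyrme-like contact interactions of Refs.~\cite{Mishustin,Stashko,Karpenko}. Nor have we estimated the lifetimes of the metastable states, which would be needed for any cosmological application.

\end{document}
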